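# A short proof of Efrat's shuffle theorem for quotients of free pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a free pro-$p$ group, and let $N$ be normally generated by suitable $p$-powers of Lyndon commutators of length at most $n$. For $n<p$, Efrat identified $H^2(G/N,\mathbb F_p)$ with a sum of components of the indecomposable quotient of the shuffle algebra. We give a short elementary proof. It uses a single basis of the shuffle algebra, which makes the shuffle relations monomial and is exactly dual to the relators. The proof needs only that $p$ divides none of the commutator lengths. In rank at least two, this condition is also necessary for the canonical map to be an isomorphism.

## 1. Introduction

### 1.1. The theorem

Let $p$ be a prime, let $X$ be a nonempty totally ordered set, and let $G$ be the free pro-$p$ group on $X$. The set $X$ may be infinite; as usual, every open normal subgroup of $G$ contains all but finitely many letters. Cohomology is continuous, with trivial coefficients $\mathbb F_p$.

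Order the words in $X$ lexicographically, a proper prefix of a word being smaller than the word. A *Lyndon word* is a nonempty word that is smaller than all its nonempty proper suffixes. For each Lyndon word $l$ of length $|l|\ge2$, fix a factorization $l=uv$ into two Lyndon words. The usual choice is the standard factorization [Re, §5.1], but any choice will do. Define $\tau_l\in G$ and $P_l\in\mathbb Z\langle X\rangle$ by $\tau_x=x$ and $P_x=x$ for $x\in X$, and
$$
\tau_l=\tau_u^{-1}\tau_v^{-1}\tau_u\tau_v,\qquad P_l=P_uP_v-P_vP_u .
$$

Let $I$ be a finite set of positive integers. For $s\in I$, let $q_s\in\{1,p,p^2,\dots\}$, and assume
$$
i\,q_i\ge s\,q_s\ \text{ for all } i<s \text{ in } I,\qquad\text{and}\qquad q_1>1\ \text{ if } 1\in I. \tag{1}
$$
Let $L$ be the set of Lyndon words with length in $I$. Let $N$ be the closed normal subgroup of $G$ generated by the *relators*
$$
\sigma_l=\tau_l^{\,q_{|l|}}\qquad(l\in L).
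$$

We write $u*v$ for the shuffle product of two words, that is, the sum of all their interleavings, counted with multiplicity. Let $V_s$ be the $\mathbb F_p$-space with basis the words of length $s$. Let $D_s\subseteq V_s$ be spanned by the $u*v$ with $u,v$ nonempty and $|u|+|v|=s$. Put
$$
Q_s=V_s/D_s=\mathrm{Sh}(X)_{\mathrm{indec},s}\otimes\mathbb Z/p .
$$

The *Magnus expansion* is the continuous homomorphism $\Lambda\colon G\to\mathbb Z_p\langle\langle X\rangle\rangle^\times$ with $\Lambda(x)=1+x$. Write $\epsilon_w(g)$ for the coefficient of the word $w$ in $\Lambda(g)$.

**Theorem A.** *Suppose that $p$ divides no element of $I$. For each word $w$ of length $s\in I$, the formula*
$$
\varphi_w(g)=\epsilon_w(g)/q_s \bmod p\qquad(g\in N)
$$
*defines an element of $H^1(N)^G$. The map $w\mapsto\operatorname{trg}(\varphi_w)$, where $\operatorname{trg}$ is the transgression, induces an isomorphism*
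$$
\bigoplus_{s\in I}Q_s\ \xrightarrow{\ \sim\ }\ H^2(G/N). \tag{2}
$$

### 1.2. Previous results

The case $N=G^p[G,G]$, with $p$ odd, goes back to Labute [La], following Serre. Efrat proved such an isomorphism for the $n$th term of the lower $p$-central filtration [E1, E2] and of the $p$-Zassenhaus filtration [E3], in both cases for $n<p$.

The general result is the main theorem of [E4] (Theorem 8.2 in the arXiv version). It starts with a function $e(i)=p^{j(i)}$ on $\{1,\dots,n\}$ that is not identically $1$ and is *binomial*. This means that $e(i)$ divides $\binom{e(i')}{k}$ whenever $i'k\le i\le n$ and $1\le k\le e(i')$. The theorem asserts (2) for
$$
n<p,\qquad I=\{s\le n:\ i\,e(i)\ge s\,e(s)\text{ for all }i\le s\},\qquad q_s=e(s).
$$
Our $N$ is denoted there by $G^\Phi$.

This is a special case of Theorem A. Binomiality gives $e(i)\mid e(1)$ for all $i$, so $e(1)>1$ and (1) holds. Since $n<p$, no element of $I$ is divisible by $p$. The isomorphism is also the same, because $\varphi_w$ is the homomorphism called $\rho_w^0$ in [E4].

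I know of no proof of the general theorem other than that in [E4]. Recently, Efrat and Ferber Tas [EF] showed for the lower $p$-central filtration that $\varphi_w(\sigma_l)$, for Lyndon $w$, is the coefficient of $w$ in $P_l$. They quote the earlier basis theorems and do not reprove (2).

### 1.3. What is new

The proofs in [E2, E4] match the Lyndon words with a basis of $H^2$. They need separate arguments to show that the Lyndon words span $Q_s$, that their classes form a basis of $H^2$, and that the shuffle relations hold in $H^2$.

We use instead the basis $S_w$ dual to the decreasing products of the $P_l$. One binomial expansion shows that $D_s$ is spanned by the $S_w$ with $w$ not Lyndon. A second shows that these $S_w$ vanish on the relators, while the remaining ones are exactly dual to the relators. This removes the following ingredients of [E4]:

- the Radford–Perrin–Viennot theorem on shuffles of Lyndon words [Ra];
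- the infiltration product and the Chen–Fox–Lyndon identities for Magnus coefficients [CFL];
- the unitriangular representations, and the computation from [E3] of powers of lower central subgroups of unitriangular groups;
- Magnus formations and binomial maps;
- the perfect pairing with $N/N^p[G,N]$, and the limit argument for infinite $X$.

The proof occupies §§2–4. Beyond the definitions above, it quotes only two textbook facts: the five-term exact sequence, and the vanishing of $H^2$ for a free pro-$p$ group.

The result is also stronger: $n<p$ is weakened to $p\nmid s$ for $s\in I$. For example, it covers the Zassenhaus exponents for $p=3$ and $n=4$, where $I=\{1,2,4\}$ and $(q_1,q_2,q_4)=(9,3,1)$. In §5, which is not needed for Theorem A, we compute the kernel of (2) for arbitrary $I$.

The combinatorics in §2 is classical, and we prove all of it. Lemma 1 is the Chen–Fox–Lyndon factorization. The dual basis and its multiplication rule are due to Schützenberger and to Melançon and Reutenauer; see [MR] and [Re, Ch. 5]. Lemma 3 is a version, for general exponents, of the computation in [EF]. The new point is that these elementary facts alone give the theorem.

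## 2. A basis adapted to shuffles

**Lemma 1.** *Every word $w$ is uniquely a product $l_1\cdots l_k$ of Lyndon words with $l_1\ge\dots\ge l_k$.*

*Proof.* We use induction on $|w|$, the empty word being the empty product. Let $l$ be the least nonempty suffix of $w$. It is a Lyndon word. Write $w=w'l$.

In any factorization as in the lemma, each nonempty suffix of $w$ begins with a nonempty suffix $t$ of some $l_i$, and $t\ge l_i\ge l_k$. Hence $l_k=l$, and uniqueness follows by induction.

For existence we may assume that $w'$ is nonempty. Factor $w'$, and let $l'$ be its last factor. If $l'<l$, then $l'<l<l'l$. This forces $l=l't$ with $t$ nonempty and $t<l$, which is impossible since $l$ is Lyndon. So $l'\ge l$, and we may append $l$ to the factorization. ∎

For $w=l_1\cdots l_k$ as in Lemma 1, put $P_w=P_{l_1}\cdots P_{l_k}$. Then
$$
P_w=w+(\text{a linear combination of larger rearrangements of } w). \tag{3}
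$$
Indeed, if two polynomials have this form with first terms $u$ and $v$, their product has this form with first term $uv$. So it suffices to treat a Lyndon word $l=uv$. In that case (3) follows by induction from $P_l=P_uP_v-P_vP_u$, since $vu>v>l$.

For the rest of this section, coefficients are in $\mathbb F_p$. For a series $f=\sum f_ww$ and a polynomial $a=\sum a_ww$, put $(f,a)=\sum f_wa_w$. The rearrangement classes of words are finite and span mutually orthogonal subspaces. By (3), the $P_w$ with $w$ in one class form a basis of its span. Taking the dual basis in each class, we obtain polynomials $S_w$ with
$$
(P_v,S_w)=\delta_{v,w}\qquad\text{for all words } v,w .
$$
The $S_w$ with $|w|=s$ form a basis of $V_s$, and every polynomial $a$ equals $\sum_w(P_w,a)S_w$.

**Lemma 2.** *The space $D_s$ is spanned by those $S_w$, $|w|=s$, for which $w$ is not of the form $l^{p^r}$ with $l$ Lyndon and $r\ge0$. In particular, if $p\nmid s$, it is spanned by the $S_w$ with $|w|=s$ and $w$ not Lyndon.*

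*Proof.* Let $\Delta\colon\mathbb F_p\langle X\rangle\to\mathbb F_p\langle X\rangle^{\otimes2}$ be the homomorphism of concatenation algebras with $\Delta x=x\otimes1+1\otimes x$. Then
$$
(f,a*b)=(\Delta f,a\otimes b). \tag{4}
$$
Indeed, for words $f,a,b$, both sides count the ways to split $f$ into two complementary subsequences spelling $a$ and $b$.

The property $\Delta f=f\otimes1+1\otimes f$ passes from two polynomials to their commutator, so it holds for every $P_l$ with $l$ Lyndon. Let $m_l(w)$ be the multiplicity of $l$ in the factorization of $w$, and put $m(w)=(m_l(w))_l$. Taking the product in decreasing order of $l$, the binomial theorem gives
$$
\Delta P_w=\prod_l(P_l\otimes1+1\otimes P_l)^{m_l(w)}
=\sum_{m(u)+m(v)=m(w)}\ \prod_l\binom{m_l(w)}{m_l(u)}\;P_u\otimes P_v .
$$
By (4), this says that
$$
S_u*S_v=\prod_l\binom{m_l(w)}{m_l(u)}\;S_w,\qquad\text{where } m(w)=m(u)+m(v). \tag{5}
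$$

By bilinearity, $D_s$ is spanned by the products (5) with $u,v$ nonempty and $|u|+|v|=s$. It remains to see which $S_w$ occur with a nonzero coefficient.

If $w$ has two distinct Lyndon factors, let $u$ consist of all copies of one of them, and let $v$ consist of the other factors. The coefficient is then $1$.

If $w=l^m$, the available coefficients are $\binom mk$ with $0<k<m$. Write $m=p^rm'$ with $p\nmid m'$. Since $(1+t)^m=1+m't^{p^r}+\cdots$ in $\mathbb F_p[t]$, these coefficients all vanish exactly when $m'=1$. ∎

## 3. The Magnus expansion of the relators

Fix $s\in I$. Let $A_s$ be the quotient of $\mathbb Z_p\langle\langle X\rangle\rangle$ obtained by reducing coefficients modulo $pq_s$ and discarding all terms of degree greater than $s$. Let $\Lambda_s\colon G\to A_s^\times$ be the reduction of $\Lambda$.

**Lemma 3.** *Suppose $p\nmid s$. For $l\in L$,*
$$
\Lambda_s(\sigma_l)=\begin{cases}1+q_sP_l&\text{if }|l|=s,\\ 1&\text{otherwise.}\end{cases}
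$$

*Proof.* For units $g=1+a$ and $h=1+b$ of a ring,
$$
g^{-1}h^{-1}gh=1+g^{-1}h^{-1}(ab-ba).
$$
By induction, $\Lambda(\tau_l)=1+P_l+(\text{terms of degree}>|l|)$ for every Lyndon word $l$.

Now let $l\in L$, and put $i=|l|$ and $a=\Lambda_s(\tau_l)-1$. Then $a^k=0$ for $ik>s$, so
$$
\Lambda_s(\sigma_l)=1+\sum_{1\le k\le s/i}\binom{q_i}{k}a^k. \tag{6}
$$
This proves the lemma for $i\ge s$.

Suppose $i<s$. By (1), $1<s/i\le q_i/q_s$. The second inequality is strict, because $q_i/q_s$ is a power of $p$ greater than $1$ and $p\nmid s$. Thus each $k$ in (6) satisfies $k<q_i/q_s$, so the largest power of $p$ dividing $k$ is at most $q_i/(pq_s)$. The identity
$$
k\binom{q_i}{k}=q_i\binom{q_i-1}{k-1} \tag{7}
$$
now shows that $pq_s$ divides $\binom{q_i}{k}$. So the sum in (6) is zero in $A_s$. ∎

## 4. Proof of Theorem A

Recall that $H^1(N)^G$ consists of the continuous homomorphisms $N\to\mathbb F_p$ that are invariant under conjugation by $G$. The kernel of such a homomorphism is closed and normal in $G$. Hence **an element of $H^1(N)^G$ is determined by its values on the relators.**

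**Step 1: the map.** Let $s\in I$. The elements $1+q_sf$, with $f$ a homogeneous series of degree $s$, form a closed central subgroup of $A_s^\times$. The map $1+q_sf\mapsto f\bmod p$ identifies this subgroup with the additive group of homogeneous series of degree $s$ over $\mathbb F_p$. By Lemma 3, the subgroup contains every $\Lambda_s(\sigma_l)$, and therefore contains $\Lambda_s(N)$. So
$$
\Lambda_s(g)=1+q_s\,\theta_s(g)\qquad(g\in N)
$$
defines a continuous $G$-invariant homomorphism $\theta_s$ from $N$ to that additive group.

Define a linear map
$$
\varphi\colon\bigoplus_{s\in I}V_s\to H^1(N)^G,\qquad \varphi_a(g)=(\theta_s(g),a)\quad\text{for } a\in V_s .
$$
On words this is the $\varphi_w$ of the theorem. By Lemma 3,
$$
\varphi_{S_w}(\sigma_l)=(P_l,S_w)=\delta_{l,w}\qquad(l\in L,\ |w|\in I). \tag{8}
$$

**Step 2: its kernel.** By (8), $\varphi_{S_w}=0$ if $w$ is not Lyndon, and the $\varphi_{S_l}$ with $l\in L$ are linearly independent. By Lemma 2, $\ker\varphi=\bigoplus_{s\in I}D_s$.

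**Step 3: its image.** Let $\psi\in H^1(N)^G$. By continuity, $\psi$ vanishes on $N\cap U$ for some open normal subgroup $U$ of $G$. All but finitely many letters lie in $U$, and $\tau_l\in U$ as soon as one letter of $l$ does. Since $I$ is finite, $\psi(\sigma_l)=0$ for all but finitely many $l\in L$. By (8),
$$
\psi=\sum_{l\in L}\psi(\sigma_l)\,\varphi_{S_l},
$$
as both sides agree on the relators. So $\varphi$ is surjective, and it induces an isomorphism $\bigoplus_{s\in I}Q_s\to H^1(N)^G$.

**Step 4: transgression.** The five-term sequence [NSW, Prop. 1.6.7] contains the exact sequence
$$
H^1(G)\xrightarrow{\ \mathrm{res}\ }H^1(N)^G\xrightarrow{\ \mathrm{trg}\ }H^2(G/N)\longrightarrow H^2(G).
$$
The restriction map is zero, since every relator is a $p$th power or a power of a commutator. Also $H^2(G)=0$, since $G$ is a free pro-$p$ group [NSW, Ch. III, §5]. Hence $\operatorname{trg}$ is an isomorphism. ∎

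**Remark.** Efrat's Lyndon basis follows at once. By Lemma 3, $\varphi_{l'}(\sigma_l)=(P_l,l')$ for $l,l'\in L$. By (3), this matrix is block diagonal with finite unitriangular blocks. So the classes $\operatorname{trg}(\varphi_l)$, $l\in L$, also form a basis of $H^2(G/N)$.

## 5. Lengths divisible by $p$

Efrat showed by one-letter examples that injectivity can fail for small $p$ [E2, §7]. For the lower $p$-central and Zassenhaus filtrations, he showed that surjectivity persists [E2, E3]. The argument above determines the kernel in general.

We now assume only (1). Call a word $w$ with $|w|\in I$ *exceptional* if $w=l^k$ with $l\in L$, $k>1$ and $|l|\,q_{|l|}=|w|\,q_{|w|}$. In that case $k=q_{|l|}/q_{|w|}$ is a power of $p$.

**Theorem B.** *The map $w\mapsto\operatorname{trg}(\varphi_w)$ is well defined and induces a surjection $\bigoplus_{s\in I}Q_s\to H^2(G/N)$. Its kernel has a basis indexed by the words $w=l^{p^r}$ with $l$ Lyndon, $r\ge1$ and $|w|\in I$. The basis vector is the class of $S_w-S_l$ if $w$ is exceptional, and the class of $S_w$ otherwise.*

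*In particular, if $|X|\ge2$, the map is an isomorphism if and only if $p$ divides no element of $I$.*

*Proof.* In Lemma 3, the hypothesis $p\nmid s$ served only to exclude a term of (6) with $k=s/i=q_i/q_s>1$. Suppose this term is present. Then $a^k=P_l^k=P_{l^k}$ in $A_s$. Since $(1+t)^{q_i-1}=(1+t^{q_i})/(1+t)$ over $\mathbb F_p$, and $k\le q_i$ is a power of $p$, we have
$$
\binom{q_i-1}{k-1}\equiv(-1)^{k-1}\equiv1\pmod p .
$$
By (7), $\binom{q_i}{k}\equiv q_s\pmod{pq_s}$. The terms with smaller $k$ vanish as before. Thus, for all $s\in I$ and all $l\in L$ of length $i$,
$$
\Lambda_s(\sigma_l)=\begin{cases}1+q_sP_{l^{s/i}}&\text{if } i\le s\text{ and } iq_i=sq_s,\\ 1&\text{otherwise.}\end{cases}
$$

Step 1 therefore still defines $\varphi$. Formula (8) still holds unless $w=l^k$ is exceptional, in which case $\varphi_{S_w}(\sigma_l)=1$. By Step 3, the $\varphi_{S_l}$ with $l\in L$ still form a basis of $H^1(N)^G$. For non-Lyndon $w$, we have $\varphi_{S_w}=\varphi_{S_l}$ if $w=l^k$ is exceptional, and $\varphi_{S_w}=0$ otherwise.

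By Lemma 2, $\varphi$ kills each $D_s$, and $\bigoplus_{s\in I}Q_s$ has as a basis the classes of the $S_w$ with $w=l^{p^r}$, $l$ Lyndon, $r\ge0$ and $|w|\in I$. Together with Step 4, this gives surjectivity and the stated basis of the kernel.

Finally, if $x<y$ are letters, then $x^{d-1}y$ is a Lyndon word for every $d\ge1$. So for $|X|\ge2$ the kernel is nonzero exactly when $p$ divides some element of $I$. ∎

For example, take $p=2$, $I=\{1,2\}$ and $(q_1,q_2)=(2,1)$. The kernel has basis $xx-x$, $x\in X$. This is the familiar relation $\chi\cup\chi=\mathrm{Bock}(\chi)$.
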